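\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\def\bfm#1{\boldsymbol{#1}}
\def\qed{\hfill \rule{4pt}{7pt}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\begin{document}

\title{\bf On the Box-Perfectness of Parity Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a graph with clique-vertex incidence matrix $A_G$. If the system $A_G\bfm x\le\bfm 1$, $\bfm x\ge\bfm 0$ is box-totally dual integral, then $G$ is said to be box-perfect. Ding, Zang and Zhao settled a conjecture of Cameron and Edmonds by showing that parity graphs are equitably subpartitionable (ESP), and hence box-perfect. We give a short proof of both conclusions. The key observation is that 1-joins preserve the ESP property. The proof starts from the definition of parity graphs and assumes nothing beyond linear programming duality.
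\end{abstract}

\section{Introduction}

Let $A\bfm x\le\bfm b$ be a rational system. It is {\it totally dual integral} (TDI) if, whenever $\bfm w$ is integral and $\max\{\bfm w^T\bfm x: A\bfm x\le\bfm b\}$ is finite, the dual program
\[
\min\{\bfm b^T\bfm y:\ A^T\bfm y=\bfm w;\ \bfm y\ge\bfm 0\}
\]
attains its optimum at an integral vector. It is {\it box-TDI} if it is TDI and stays so under the addition of any bounds $\bfm l\le\bfm x\le\bfm u$, with entries in $\mathbb Q\cup\{-\infty\}$ and $\mathbb Q\cup\{+\infty\}$ respectively. For a finite simple graph $G$, let $A_G$ be the matrix whose rows are the incidence vectors of all cliques of $G$. Following Cameron and Edmonds (see \cite{cameron,cameron1}), we say that $G$ is {\it box-perfect} if $A_G\bfm x\le\bfm 1$, $\bfm x\ge\bfm 0$ is box-TDI. More recent work on these graphs can be found in \cite{cg,cgr,dzz}.

In a {\it parity graph}, the parity of the length of an induced path depends only on its two ends. Cameron and Edmonds conjectured in 1982 that such graphs are box-perfect \cite{cameron}. The conjecture was proved through a combinatorial sufficient condition, the {\it ESP property}, which goes back to Ding and Zang \cite{dz} and is recalled in Section 2.

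\begin{theorem}[Ding, Zang and Zhao \cite{dzz}]\label{thm:main}
Every parity graph is ESP and box-perfect.
\end{theorem}

The proof in \cite{dzz} rests on the theorem of Burlet and Uhry \cite{bu} that connected parity graphs are generated by vertex duplications and bipartite extensions. The two operations are treated separately. For the second, an edge set is decomposed into paths and cycles, and the ends of the paths have to be coordinated with the rest of the graph. Box-perfectness is then derived from the ESP property by means of four quoted results on TDI systems and a case analysis on parities.

The purpose of this paper is to give a simpler proof. We replace both operations by the 1-join of Cunningham \cite{cunningham}, which is known to preserve perfectness (Bixby \cite{bixby}). Across a 1-join the two sides need to agree on just one number, and the ESP property itself provides the agreement. This is Lemma \ref{lem:join}, which we have not found in the literature. It reduces the theorem to connected parity graphs with no 1-join, and these are bipartite or complete. The last fact is due to Cicerone and Di Stefano \cite{cd}; we prove it directly, so no structure theorem is assumed.

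In Section 2 we show that ESP graphs are box-perfect and deal with bipartite and complete graphs. Section 3 treats 1-joins, and Section 4 completes the proof. Results of \cite{dzz} are numbered as in its arXiv version. None of them is used in the proof.

\section{ESP graphs}

Let $G=(V,E)$ be a graph. We count the empty set as a clique; this only adds the inequality $0\le1$ to our system. Given a multiset $\Lambda$ of cliques, we write $d_\Lambda(v)$ for the number of its members containing the vertex $v$. A {\it halving} of $\Lambda$ is a pair $(\Lambda_1,\Lambda_2)$ of multisets of cliques of $G$, not necessarily taken from $\Lambda$, that satisfies \smallskip\\
\indent (i) \ $|\Lambda_1|+|\Lambda_2|\le|\Lambda|$; \\
\indent (ii) \ $d_{\Lambda_1}(v)+d_{\Lambda_2}(v)=d_\Lambda(v)$ for every $v\in V$; and \\
\indent (iii) \ $|d_{\Lambda_1}(v)-d_{\Lambda_2}(v)|\le1$ for every $v\in V$. \smallskip\\
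We say that $G$ is {\it ESP} if every multiset of cliques of $G$ has a halving.

The definition in \cite{dzz} concerns only sets $\Lambda$ of maximal cliques, and in place of (ii) and (iii) it asks for $d_{\Lambda_1}+d_{\Lambda_2}\ge d_\Lambda$ and $d_{\Lambda_1},d_{\Lambda_2}\ge\lfloor d_\Lambda/2\rfloor$. A halving clearly meets these requirements, so a graph that is ESP in our sense is ESP in the sense of \cite{dzz}. (The converse is noted in \cite[Section 3]{dzz}.)

The following is Theorem 3.7 of \cite{dzz}. The idea of halving denominators is the one behind the half-integrality criterion for TDI systems \cite[Theorem 22.13]{schrijver}. We apply it after eliminating the dual variables of the bounds, which avoids all case distinctions.

\begin{theorem}\label{thm:esp}
If $G$ is ESP, then $G$ is box-perfect.
\end{theorem}

\noindent{\bf Proof.} Add bounds $\bfm l\le\bfm x\le\bfm u$ to the system $A_G\bfm x\le\bfm 1$, $\bfm x\ge\bfm 0$, and let $\bfm w$ be an integral vector for which the maximum of $\bfm w^T\bfm x$ is finite. For each $v\in V$, the system already contains $x_v\ge0$ and, as $\{v\}$ is a clique, $x_v\le1$. Of two bounds on the same side of $x_v$, the weaker can be given dual multiplier zero. So we may assume that $\bfm 0\le\bfm l\le\bfm u\le\bfm 1$ and that the dual program is
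\[
\min\{\bfm 1^T\bfm y+\bfm u^T\bfm s-\bfm l^T\bfm t:\ A_G^T\bfm y+\bfm s-\bfm t=\bfm w;\ \bfm y,\bfm s,\bfm t\ge\bfm 0\}.
\]
Write $r^+=\max\{r,0\}$. Since $\bfm l\le\bfm u$, a best choice for a fixed $\bfm y$ is $\bfm s=(\bfm w-A_G^T\bfm y)^+$ and $\bfm t=(A_G^T\bfm y-\bfm w)^+$, and these vectors are integral when $\bfm y$ is. It therefore suffices to show that
\[
F(\bfm y)=\bfm 1^T\bfm y+\sum_{v\in V}f_v\big((A_G^T\bfm y)_v\big),\qquad\text{where }\ f_v(r)=u_v(w_v-r)^+-l_v(r-w_v)^+,
\]
attains its minimum over $\bfm y\ge\bfm 0$ at an integral vector. The values of $F$ at integral vectors $\bfm y\ge\bfm 0$ are bounded below and have a common denominator, so there is a least one, say $m$. We claim that

\smallskip
\noindent(1) \ if $N$ is a power of two and $N\bfm y\ge\bfm 0$ is integral, then $F(\bfm y)\ge m$.
\smallskip

This holds for $N=1$. Assume it for $N$, and let $2N\bfm y$ be the multiplicity vector of a multiset $\Lambda$ of cliques. Take a halving $(\Lambda_1,\Lambda_2)$ of $\Lambda$, and let $N\bfm y_i$ be the multiplicity vector of $\Lambda_i$. By (i), $\bfm 1^T\bfm y_1+\bfm 1^T\bfm y_2\le2\cdot\bfm 1^T\bfm y$. Fix $v\in V$ and put $r_i=(A_G^T\bfm y_i)_v=d_{\Lambda_i}(v)/N$. By (iii), $r_1$ and $r_2$ are equal or consecutive multiples of $1/N$, so the integer $w_v$ does not lie strictly between them. Hence $f_v$ is affine between $r_1$ and $r_2$. By (ii), their midpoint is $(A_G^T\bfm y)_v$, and so $f_v(r_1)+f_v(r_2)=2f_v((A_G^T\bfm y)_v)$. Summing, we obtain $2F(\bfm y)\ge F(\bfm y_1)+F(\bfm y_2)\ge2m$. Thus (1) follows by induction.

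The vectors in (1) are dense in the nonnegative orthant and $F$ is continuous. Hence $F(\bfm y)\ge m$ for all $\bfm y\ge\bfm 0$, as required. \qed

\medskip
The next lemma is also known \cite[Section 4.1]{dzz}. Its bipartite case is the classical balanced 2-edge-coloring of bipartite multigraphs.

\begin{lemma}\label{lem:basic}
Complete graphs and bipartite graphs are ESP.
\end{lemma}

\noindent{\bf Proof.} Let $\Lambda$ be a multiset of cliques of $G$. If $G$ is complete, then the sets $\{v:d_\Lambda(v)\ge j\}$, for $j=1,\dots,|\Lambda|$, are cliques. Placing them alternately in $\Lambda_1$ and $\Lambda_2$ gives a halving.

Suppose $G$ is bipartite. For each vertex $v$, arrange the members of $\Lambda$ that contain $v$ in disjoint pairs, with at most one left over. A clique has at most one vertex in each color class, so the pairs arising from one color class form a matching on $\Lambda$. A union of two matchings has no odd cycle. Hence $\Lambda$ has a partition $(\Lambda_1,\Lambda_2)$ that separates every pair, and this is a halving. \qed

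\section{1-Joins}

Two disjoint vertex sets are {\it complete} to each other if all edges between them are present. A {\it $1$-join} of $G=(V,E)$ is a partition $(X,Y)$ of $V$ with $|X|,|Y|\ge2$, together with nonempty sets $A\subseteq X$ and $B\subseteq Y$, such that $A$ is complete to $B$ and there are no other edges between $X$ and $Y$. Fix $a\in A$ and $b\in B$. The {\it blocks} of the 1-join are $G'=G[X+b]$ and $G''=G[Y+a]$. Both are proper induced subgraphs of $G$. The neighborhood of $b$ in $G'$ is $A$, and that of $a$ in $G''$ is $B$.

\begin{lemma}\label{lem:join}
If $G$ has a $1$-join whose two blocks are ESP, then $G$ is ESP.
\end{lemma}

\noindent{\bf Proof.} Let $\Lambda$ be a multiset of cliques of $G$, and suppose $k$ of its members meet both $X$ and $Y$. Cut each such member $K$ into the clique $(K\cap X)+b$ of $G'$ and the clique $(K\cap Y)+a$ of $G''$. Assign every other member to $G'$ if it is contained in $X$, and to $G''$ otherwise. We obtain multisets $\Lambda'$ and $\Lambda''$ of cliques of $G'$ and $G''$ such that

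\smallskip
\noindent(1) \ $d_{\Lambda'}=d_\Lambda$ on $X$, \ $d_{\Lambda''}=d_\Lambda$ on $Y$, \ and \ $|\Lambda'|+|\Lambda''|=|\Lambda|+k$.
\smallskip

Take halvings $(\Lambda'_1,\Lambda'_2)$ of $\Lambda'$ and $(\Lambda''_1,\Lambda''_2)$ of $\Lambda''$. Put $k_1=\lceil k/2\rceil$ and $k_2=\lfloor k/2\rfloor$. Since $d_{\Lambda'}(b)=d_{\Lambda''}(a)=k$, by (ii) and (iii) we can number the halves so that $d_{\Lambda'_i}(b)=d_{\Lambda''_i}(a)=k_i$ for $i=1,2$.

For each $i$, match the $k_i$ members $K'$ of $\Lambda'_i$ containing $b$ with the $k_i$ members $K''$ of $\Lambda''_i$ containing $a$, in any way. Glue each matched pair into $(K'-b)\cup(K''-a)$. This is a clique of $G$, because $K'-b\subseteq A$ and $K''-a\subseteq B$. Let $\Lambda_i$ consist of these $k_i$ cliques and the unmatched members of $\Lambda'_i$ and $\Lambda''_i$. Then

\smallskip
\noindent(2) \ $d_{\Lambda_i}=d_{\Lambda'_i}$ on $X$, \ $d_{\Lambda_i}=d_{\Lambda''_i}$ on $Y$, \ and \ $|\Lambda_i|=|\Lambda'_i|+|\Lambda''_i|-k_i$.
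\smallskip

By (1) and (2), the pair $(\Lambda_1,\Lambda_2)$ inherits (ii) and (iii) from the two halvings, and
\[
|\Lambda_1|+|\Lambda_2|\le|\Lambda'|+|\Lambda''|-k=|\Lambda|.
\]
So it is a halving of $\Lambda$. \qed

\medskip
\noindent{\bf Remark.} Apart from degenerate cases, vertex duplications, bipartite extensions and simplicial sums are all 1-joins. Thus Lemma \ref{lem:join} unifies three separate arguments of \cite{dzz}, namely those for Lemma 5.2, Theorem 5.3 and Lemma 8.3.

\section{Parity graphs}

It remains to find a 1-join. We do so by growing a set that is connected in the complement $\bar G$, a standard device in the theory of perfect graphs (see, for instance, \cite{crst}).

\begin{lemma}[Cicerone and Di Stefano \cite{cd}]\label{lem:prime}
A connected parity graph $G=(V,E)$ with no $1$-join is bipartite or complete.
\end{lemma}

\noindent{\bf Proof.} Call a pair $(A,B)$ of disjoint vertex sets a {\it link} if $|A|\ge1$, $|B|\ge2$, both $\bar G[A]$ and $G[B]$ are connected, and $A$ is complete to $B$. Every link extends to a {\it maximal} one, that is, one in which neither set can be enlarged. Let $(A,B)$ be any maximal link. Call a vertex outside $B$ {\it mixed} if it has both a neighbor and a non-neighbor in $B$.

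\smallskip
\noindent(1) \ No vertex outside $A\cup B$ is complete to $B$, and no mixed vertex is complete to $A$.
\smallskip

Indeed, let $v\notin A\cup B$. If $v$ is complete to $A$ and has a neighbor in $B$, then it can be added to $B$. If $v$ is complete to $B$ but not to $A$, then it can be added to $A$. Maximality rules out both, and (1) follows.

\smallskip
\noindent(2) \ No path of $G-B$ joins a mixed vertex to $A$.
\smallskip

Suppose otherwise, and let $P$ be a shortest such path, from a mixed vertex $v$ to $a\in A$. Then $P$ is induced. Its internal vertices are neither mixed nor in $A$, so by (1) they have no neighbors in $B$. Since $G[B]$ is connected, it has an edge $bc$ with $vb\in E$ and $vc\notin E$.

Assume first that $v$ has no neighbor in $A$. Then $vba$ is an induced path, so $P$ has even length. But now $vbc$ and $P+ac$ are induced paths from $v$ to $c$ of different parities, a contradiction.

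So $v$ has a neighbor in $A$, and by (1) it also has a non-neighbor in $A$. Since $\bar G[A]$ is connected, there are nonadjacent $a_1,a_2\in A$ with $va_1\in E$ and $va_2\notin E$. Then $vba_2$ and $va_1ca_2$ are induced paths of different parities. This contradiction proves (2).

\smallskip
\noindent(3) \ Every maximal link has the form $(\{a\},N(a))$, where $N(a)$ is the set of neighbors of $a$.
\smallskip

To see this, let $X$ be the set of vertices reachable from $A$ in $G-B$. Every edge leaving $X$ ends in $B$, and by (1) and (2) no vertex of $X-A$ has a neighbor in $B$. So the edges between $X$ and $V-X$ are exactly those between $A$ and $B$. As $|V-X|\ge|B|\ge2$ and $G$ has no 1-join, $X$ is a single vertex $a$. Hence $A=\{a\}$ and $B=N(a)$, which proves (3).

Now suppose $G$ is not bipartite. A shortest odd cycle is induced. It is a triangle, for otherwise two nonadjacent vertices would divide it into induced paths of different parities. Let $abc$ be any triangle. Extending the link $(\{a\},\{b,c\})$ to a maximal one, we see from (3) that $G[N(a)]$ is connected. If $N(a)$ were not a clique, it would therefore contain an induced path $xyz$. The link $(\{x,z\},\{a,y\})$ would then extend to a maximal link violating (3). So the neighborhood of every vertex on a triangle is a clique. This applies to each vertex of the clique $N(a)+a$, and hence no edge leaves that clique. Since $G$ is connected, $G$ is complete. \qed

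\bigskip
\noindent{\bf Proof of Theorem \ref{thm:main}.} We show by induction on the number of vertices that every parity graph $G$ is ESP. Induced subgraphs of $G$ are parity graphs, so all proper ones are ESP. If $G$ is disconnected, we obtain halvings one component at a time. If $G$ has a 1-join, Lemma \ref{lem:join} applies. Otherwise $G$ is bipartite or complete by Lemma \ref{lem:prime}, and Lemma \ref{lem:basic} applies. Thus $G$ is ESP, and by Theorem \ref{thm:esp} it is box-perfect. \qed

\end{document}
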